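# Multiple Descriptions of General Sources Within a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate region of the multiple descriptions problem is unknown for non-Gaussian sources, even when the distortion constraint depends only on the number of received descriptions. The known approximations have additive gaps, which say little when there are many descriptions, each of small rate. We determine this region under mean-squared error up to a universal multiplicative constant. The result holds for every stationary ergodic source with finite second moment, in every dimension, for any number $K$ of descriptions and any $K$ distortion levels. The approximating region is given by a convex program that involves the source only through its distortion-rate function. For descriptions of equal rate, the optimal rate lies between $\Phi/34$ and $6\Phi$, where $\Phi$ is the value of the program. The code uses only point-to-point quantizers, repetition and parity checks. The converse shows that the information shared by two disjoint sets of descriptions can itself be turned into a good description of the source. We also show that the result does not extend to arbitrary distortion measures.

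## I. Introduction

A source that is sent over a packet network is split into $K$ packets, of which an unknown subset reaches the user. If the number of packets that will arrive is known in advance, it is optimal to compress the source once and protect the result by a maximum distance separable (MDS) code.

The situation changes when this number is unknown and any $k$ packets must yield a prescribed distortion $D_k$, for every $k=1,\dots,K$. This is the multiple descriptions (MD) problem [1] with symmetric distortion constraints. Under mean-squared error (MSE), it is solved for a Gaussian source with two descriptions [2], and the Gaussian sum-rate is known for certain pairs of distortion levels [3]. Inner bounds [4], [5] and outer bounds [6] are available more generally, but the region is unknown.

Attention has therefore turned to approximations. For two descriptions of a general source, additive bounds on the rate loss are given in [7], [8]. The work closest to ours is that of Tian, Mohajer and Diggavi [9], who treat any $K$. They determine the equal-rate optimum of a Gaussian source to within $0.92$ bit per description. For the whole region, and for other scalar sources, they obtain additive gaps that depend on $K$.

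Such bounds are accurate at high rates. However, when a fixed amount of information is spread over many packets, the rate of each packet tends to zero and is soon smaller than the gap. In this regime, the standard combination of successive refinement and unequal erasure protection [10], [9] can lose a factor of order $\log K$, as we show in Section V.

In this paper, we approximate the region within a multiplicative constant that does not depend on the source, its dimension, the number of descriptions, or the distortion levels. To our knowledge, no such approximation was known for general sources. One consequence is that two sources with the same distortion-rate function have the same MD region up to a constant factor.

### A. Redundancy between descriptions

For intuition, consider two disjoint sets of descriptions. If they are independent, their centered estimates of the source are orthogonal, so the reductions in MSE at least add up. A code whose distortion first falls quickly and then levels off must therefore have dependent descriptions, and dependence costs rate.

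The converses in [2], [9] measure this dependence through noisy Gaussian observations of the source. We instead use an auxiliary variable built from the code. We form an estimate from a small set of descriptions and resample it conditionally on a larger, disjoint set. The resampled estimate carries no more information than the two sets share, yet it is nearly as accurate as the original once the distortion has leveled off. The ordinary converse of rate-distortion theory then bounds the shared information from below.

Several ingredients are known. Averaging entropies over subsets goes back to Han [11] and underlies [12], [9]. Conditional resampling is the copy construction of [13]. The identity for the error of an average of estimates is the ambiguity decomposition of [14], which is used to control disagreement between predictors in [15]. On the coding side, our layers are optimal encodings made without reference to each other, called independent encodings in [16]. Uncoded symbols are combined with parity information in [17], and the randomly shifted geometric grid comes from online bidding [18].

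### B. Notation and definitions

Rates are in nats per sample, $x^+=\max(x,0)$, and $[K]=\{1,\dots,K\}$. The source is a stationary ergodic process in $\mathbb R^d$ with finite second moment, and $X$ denotes a block of $n$ samples. For random blocks we write $\langle U,V\rangle=\frac1n\mathbb E[U^{\mathsf T}V]$ and $\|U\|^2=\langle U,U\rangle$.

The distortion-rate function (DRF) under MSE is denoted $D_X(r)$ and is taken to be right-continuous at $r=0$. It is convex, non-increasing and tends to zero, so
$$D_X(r)=\int_r^\infty g(s)\,ds,\qquad g=-D_X'\ge 0 .$$
We use the two halves of the source coding theorem [19], [20]:

- **(P1)** For every $n$, every reproduction block $\hat X$ satisfies $\|X-\hat X\|^2\ge D_X\big(I(X;\hat X)/n\big)$.
- **(P2)** For $r,\eta>0$ and all large $n$, there is a block code of rate at most $r+\eta$ and distortion at most $D_X(r)+\eta$.

### C. Codes and rate profiles

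Fix $D_1\ge\dots\ge D_K>0$. An MD code maps $X$ to descriptions $S_1,\dots,S_K$, and $S_A$ denotes those indexed by $A\subseteq[K]$. A rate vector $(R_1,\dots,R_K)$ is *achievable* if, for every $\eta>0$, there is a code in which $S_\ell$ takes at most $e^{n(R_\ell+\eta)}$ values and
$$\|X-\mathbb E[X\mid S_A]\|^2\le D_{|A|}+\eta\qquad\text{for all }A\ne\emptyset .$$
The set $\mathcal R$ of achievable vectors is closed, and it is convex by time sharing. Let $R^*$ be the least $R$ with $(R,\dots,R)\in\mathcal R$. By symmetry and convexity, the minimum sum-rate is $KR^*$.

A *profile* is a non-negative, non-increasing function $w$ on $(0,\infty)$. Its rate is $\int w$, and its distortion is
$$\Delta(w)=\int_0^\infty\big(1-w(r)\big)^+g(r)\,dr . \tag{1}$$
One may think of $w(r)$ as the fraction of the source for which the $r$th nat is supplied.

**Definition 1.** The set $\mathcal W$ consists of the vectors $(R_1,\dots,R_K)$ for which there are profiles $w_1,\dots,w_K$ with $\int w_\ell\le R_\ell$ and
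$$\Delta\Big(\sum_{\ell\in A}w_\ell\Big)\le D_{|A|}\qquad\text{for all }A\neq\emptyset. \tag{2}$$
Its equal-rate counterpart is
$$\Phi=\inf\Big\{\int w:\ w\text{ a profile},\ \Delta(kw)\le D_k\text{ for all }k\in[K]\Big\}. \tag{3}$$

Both are convex programs that depend on the source only through $D_X$. We prove that
$$6\,\mathcal W\subseteq\mathcal R\subseteq\tfrac1{300}\,\mathcal W\qquad\text{and}\qquad \tfrac1{34}\,\Phi\le R^*\le 6\,\Phi .$$

### D. Paper organization

Section II gives the code. Section III proves the converse for equal rates, and Section IV extends it to the whole region. Section V evaluates the result in examples and shows that it fails for another distortion measure. Section VI concludes, and the longest proof is in the appendix.

## II. Independent Encodings with Repetition and Parity

We first need packets from which the recovered fraction of the data grows at least linearly until everything is recovered.

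**Lemma 1 (Linear recovery).** *Let $x_1,\dots,x_K\ge0$ and $\eta>0$. There is an $N_0$ such that the following holds for every multiple $N$ of $N_0$ and every sufficiently large finite field. One can encode $N$ field symbols into $K$ packets, with at most $(\frac{13}{6}x_\ell+\eta)N$ symbols in packet $\ell$, so that any set $A$ of packets determines at least $N\min(1,\sum_{\ell\in A}x_\ell)$ of the symbols. The positions of these symbols depend only on $A$.*

*Proof.* Increase the $x_\ell$ slightly to make them rational, and let $q_\ell=\min(1,\frac53x_\ell)$. For each $T\subseteq[K]$, place a fraction $\prod_{\ell\in T}q_\ell\prod_{\ell\notin T}(1-q_\ell)$ of the symbols, uncoded, in exactly the packets of $T$. In addition, give packet $\ell$ its own $Nx_\ell/2$ parity symbols of a single systematic MDS code of dimension $N$. All these counts are integers for a suitable $N_0$. Packet $\ell$ holds at most $(\frac53+\frac12)x_\ell N=\frac{13}{6}x_\ell N$ symbols.

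Let $x=\sum_{\ell\in A}x_\ell$. The fraction of symbols that $A$ does not receive uncoded is
$$\prod_{\ell\in A}(1-q_\ell)\le e^{-5x/3}.$$
Note that $e^{-10/9}<\frac13$. If $x\le\frac23$, convexity gives $e^{-5x/3}\le1-x$, so the uncoded symbols suffice. If $x>\frac23$, the missing fraction is less than $\frac13<\frac x2$. Then $A$ holds at least $N$ distinct symbols of the MDS codeword and recovers everything. ∎

The source need not be successively refinable, so we encode it afresh at each point of a geometric grid of rates.

**Theorem 1 (Inner bound).** *We have $6\,\mathcal W\subseteq\mathcal R$. In particular, $R^*\le6\Phi$.*

*Proof.* Let $w_1,\dots,w_K$ be integrable profiles satisfying (2), and write $w_A=\sum_{\ell\in A}w_\ell$. Fix $\theta\in[0,1)$, an integer $J\ge 1$ and $\eta>0$, and put $s_j=e^{j+\theta}$.

Split the source into $N$ sub-blocks. For each $j=-J,\dots,J$, encode every sub-block by a code from (P2) at rate $s_j$, and call the $N$ resulting indices layer $j$. Layer $-J$ is copied into every description. For $j>-J$, regard the indices as symbols of a binary extension field and apply Lemma 1 with $x_\ell=w_\ell(s_{j-1})$. We choose $N$ first, and then make the sub-blocks long enough for all the fields to be large.

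For each sub-block, the decoder of $A$ uses the highest layer it has recovered. If this is layer $j$, the expected distortion is at most
$$D_X(s_j)+\eta\le D_X(0)+\eta-\sum_{-J<i\le j}\int_{s_{i-1}}^{s_i}g .$$
The $i$th term is subtracted on a fraction at least $\min(1,w_A(s_{i-1}))$ of the sub-blocks. Since $w_A$ is non-increasing, the overall distortion is at most
$$D_X(0)+\eta-\int_{s_{-J}}^{s_J}\min\big(1,w_A(r)\big)\,g(r)\,dr .$$
Let $\eta\to0$ and then $J\to\infty$. This bound tends to $\Delta(w_A)\le D_{|A|}$, and the rate of layer $-J$ vanishes. Hence $\mathcal R$ contains the vector with entries
$$R_\ell(\theta)=\frac{13}{6}\sum_{j\in\mathbb Z}s_jw_\ell(s_{j-1})=\frac{13e}{6}\sum_{j\in\mathbb Z}s_jw_\ell(s_j).$$
These entries are bounded in $\theta$, because $(1-e^{-1})s_jw_\ell(s_j)\le\int_{s_{j-1}}^{s_j}w_\ell$. As $\mathcal R$ is closed and convex, it also contains their average over $\theta$, which is
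$$\int_0^1R_\ell(\theta)\,d\theta=\frac{13e}{6}\int w_\ell\le6\int w_\ell .\qquad∎$$

## III. Descriptions of Equal Rate

For later use in Section IV, we allow a common message $Z$ that every decoder receives. In this section, $Z,S_1,\dots,S_K$ are finite-valued functions of $X$ with $H(Z)\le n\rho$ and $H(S_\ell)\le nR$.

Let $F_A=\mathbb E[X\mid Z,S_A]$. For $0\le k\le K$, define the averages over $k$-subsets
$$E(k)=\binom Kk^{-1}\sum_{|A|=k}\|X-F_A\|^2,\qquad \bar H(k)=\binom Kk^{-1}\sum_{|A|=k}\frac{H(S_A\mid Z)}n .$$
The sequence $E(k)$ is non-increasing.

Let $h(k)=\bar H(k)-\bar H(k-1)$ for $k\in[K]$, and $h(k)=0$ for $k>K$. If the descriptions are listed in random order, $nh(k)$ is the average entropy of the $k$th given $Z$ and its predecessors. Conditioning reduces entropy, so
$$R\ge h(1)\ge h(2)\ge\dots\ge0. \tag{4}$$
Applying (P1) to each $F_A$ and using the convexity of $D_X$ gives
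$$D_X\big(\rho+\bar H(k)\big)\le E(k),\qquad 0\le k\le K. \tag{5}$$

### A. A description made of shared information

The following lemma is the main step. It removes from the rate in (5) the part that is not shared with other descriptions, at a small cost in distortion.

**Lemma 2 (Resampled estimate).** *Let $k\ge1$, $t\ge10k$ and $t+2k\le K$. Then*
$$D_X\big(\rho+\bar H(2k)-2k\,h(t+2k)\big)\le E(k)+\tfrac65\big(E(t)-E(t+2k)\big). \tag{6}$$

*Proof.* Let $\Pi$ be a uniformly random ordering of $[K]$, independent of $X$. All norms below include the average over $\Pi$. Let $B$ be the first $t$ indices, and let $B_1,\dots,B_{10}\subseteq B$ be the first ten blocks of $k$ indices. Let $A_1,A_2$ be the two blocks of $k$ indices that follow $B$, and let $A=A_1\cup A_2$. Define
$$U=\tfrac12(F_{A_1}+F_{A_2}),\qquad W=\tfrac1{10}\sum_{i=1}^{10}F_{B_i}.$$
Draw $U'$ from the conditional law of $U$ given $(\Pi,Z,S_B)$, using fresh randomness. Then $(\Pi,Z,S_B,U')$ has the same law as $(\Pi,Z,S_B,U)$, and $X-(\Pi,Z,S_B)-U'$ is a Markov chain.

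We first bound the rate of $U'$. By data processing and the equality of laws,
$$\begin{aligned}
I(X;U')&\le H(Z)+I(X;U'\mid Z,\Pi)\\
&\le n\rho+I(S_B;U'\mid Z,\Pi)\\
&= n\rho+I(S_B;U\mid Z,\Pi)\\
&\le n\rho+I(S_B;S_A\mid Z,\Pi).
\end{aligned}$$
By (4),
$$\tfrac1nI(S_B;S_A\mid Z,\Pi)=\bar H(2k)-\big(\bar H(t+2k)-\bar H(t)\big)\le\bar H(2k)-2k\,h(t+2k). \tag{7}$$

We next bound the distortion of $U'$. Any two of the twelve blocks form a uniformly random pair of disjoint $k$-sets. The twelve estimates, say $G_1,\dots,G_{12}$, therefore have a common squared distance $\|G_i-G_j\|^2=2v$. Whenever $\sum_ia_i=0$,
$$\Big\|\sum_ia_iG_i\Big\|^2=-\sum_{i<j}a_ia_j\|G_i-G_j\|^2=v\sum_ia_i^2 .$$
This identity and the parallelogram law give, respectively,
$$\|U-W\|^2=\tfrac35v,\qquad\|X-U\|^2=E(k)-\tfrac12v. \tag{8}$$
The error $X-F_B$ is orthogonal to every function of $(\Pi,Z,S_B,U')$, in particular to $F_B$, $W$ and $U'$. Hence
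$$\begin{aligned}
\|X-U'\|^2&=\|X-F_B\|^2+\|F_B-U'\|^2\\
&\overset{(a)}=\|X-F_B\|^2+\|F_B-U\|^2\\
&=\|X-U\|^2+2\langle X-F_B,\,U-F_B\rangle\\
&=\|X-U\|^2+2\langle X-F_B,\,U-W\rangle\\
&\overset{(b)}=\|X-U\|^2+2\langle F_{A\cup B}-F_B,\,U-W\rangle ,
\end{aligned}$$
where $(a)$ uses the equality of laws, and $(b)$ holds because $U-W$ is a function of $(\Pi,Z,S_{A\cup B})$.

Let $\gamma=\|F_{A\cup B}-F_B\|^2=E(t)-E(t+2k)$. By (8), the Cauchy–Schwarz inequality and $2\sqrt{ab}\le a+b$,
$$\|X-U'\|^2\le E(k)-\tfrac12v+2\sqrt{\tfrac12v\cdot\tfrac65\gamma}\le E(k)+\tfrac65\gamma .$$
Applying (P1) to $U'$ and using (7) proves (6). ∎

The disagreement $v$ may be large, but it does not appear in (6). The gain from averaging two estimates absorbs it.

### B. From a code to a profile

We apply Lemma 2 at a sequence of well-separated values of $k$. The rates then essentially telescope, so their total cost does not grow with the number of scales.

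**Lemma 3 (Layers extracted from a code).** *There are an integer $J\ge0$ and pairs $(\tau_j,r_j)$, $0\le j\le J$, with $\tau_j>0$ and $r_j\ge0$ for $j<J$, and $(\tau_J,r_J)=(0,0)$, such that:*

1. *$\sum_{j<J}r_j/\tau_j\le\frac{100}3R$.*
2. *If $f:[0,\infty)\to\mathbb R$ is convex and non-increasing, and $f(\tau_j)\le D_X(\rho+r_j)$ for $0\le j\le J$, then $f(k)\le E(k)$ for all $k\in[K]$.*

*Proof.* See the appendix. ∎

The next lemma removes the slack $\eta$ in the definition of achievability.

**Lemma 4 (Limits of profiles).** *Suppose that for every $\eta>0$ there are profiles with $\int w_\ell\le c(R_\ell+\eta)$ that satisfy (2) with $D_k+\eta$ in place of $D_k$. Then there are profiles with $\int w_\ell\le cR_\ell$ that satisfy (2). If the given profiles are equal for all $\ell$, so are the resulting ones.*

*Proof.* Replacing each $w_\ell$ by $\min(w_\ell,1)$ does not change the left side of (2). By Helly's selection theorem, these monotone functions converge pointwise along some sequence $\eta\to0$. Fatou's lemma gives the bound on the rates. Since $g$ is integrable, dominated convergence gives (2). ∎

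**Theorem 2 (Equal rates).** *We have $\Phi/34\le R^*\le6\Phi$.*

*Proof.* The upper bound is Theorem 1. For the lower bound, take a code with rates $R^*+\eta$ and distortions $D_k+\eta$. Apply Lemma 3 with $Z$ constant and $\rho=0$, and define the profile
$$w(r)=\sum_{j<J}\tau_j^{-1}\mathbf 1\{r<r_j\}.$$
Its rate is at most $\frac{100}3(R^*+\eta)$.

The function $f(x)=\Delta(xw)$ is convex and non-increasing, with $f(0)=D_X(0)$. For $j<J$ we have $\tau_jw\ge1$ on $(0,r_j)$, so $f(\tau_j)\le D_X(r_j)$. Lemma 3 now gives $\Delta(kw)\le E(k)\le D_k+\eta$ for all $k$. By Lemma 4, $\Phi\le\frac{100}3R^*$. ∎

**Remark 1.** The converse uses only the distortion averaged over $k$-subsets, while the code of Theorem 1 serves every subset. Theorem 2 therefore also holds when the constraints are imposed on these averages, as is natural for random packet losses.

## IV. Descriptions of Unequal Rates

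To treat unequal rates, we group the descriptions by rate. We then apply Lemma 3 within each group, with all descriptions of lower rate as the common message.

**Theorem 3 (Rate region).** *We have $6\,\mathcal W\subseteq\mathcal R\subseteq\frac1{300}\mathcal W$.*

*Proof.* Only the second inclusion remains. Take a code with rates $R_\ell+\eta$ and distortions $D_k+\eta$, and round each rate up to the nearest integer power of two. Let $a_1<a_2<\cdots$ be the values obtained, and let group $i$ consist of the $K_i$ descriptions with value $a_i$. Put
$$N_i=\sum_{m\le i}K_m,\qquad\rho_i=\sum_{m\le i}K_ma_m,\qquad N_0=\rho_0=0 .$$

Apply Lemma 3 to group $i$, with $Z$ consisting of all earlier groups, $\rho=\rho_{i-1}$ and $R=a_i$. From the resulting pairs define
$$u_i(r)=\sum_{j<J}\tau_j^{-1}\mathbf 1\{r<2r_j\},\qquad f_i(x)=\int_{2\rho_{i-1}}^\infty\big(1-xu_i(r)\big)^+g(r)\,dr .$$
Then $\int u_i\le\frac{200}3a_i$. The function $f_i$ is convex and non-increasing, and for $0\le j\le J$,
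$$f_i(\tau_j)\le D_X\big(\max(2\rho_{i-1},2r_j)\big)\le D_X(\rho_{i-1}+r_j).$$
Hence
$$f_i(k)\le D_{N_{i-1}+k}+\eta,\qquad1\le k\le K_i. \tag{9}$$

The interval $(0,2\rho_{i-1})$ must be supplied by the earlier groups. For this purpose let
$$b_i(r)=\frac{2a_i}{\rho_i}\mathbf 1\{r<4\rho_i\},\qquad\int b_i=8a_i .$$
Consider the groups $m\le i$ with $\rho_m\ge\rho_i/2$. The sum of $K_ma_m$ over them is at least $\rho_i/2$, and each has $b_m\ge2a_m/\rho_i$ on $(0,2\rho_i)$. Therefore
$$\sum_{m\le i}K_mb_m\ge1\quad\text{on }(0,2\rho_i). \tag{10}$$

Give each description $\ell$ of group $i$ the profile $w_\ell=\sum_{m\le i}(u_m+b_m)$. Since $\sum_{m\le i}a_m\le2a_i\le4(R_\ell+\eta)$,
$$\int w_\ell\le4\Big(\frac{200}3+8\Big)(R_\ell+\eta)\le300(R_\ell+\eta).$$
These profiles increase pointwise from each group to the next. If $|A|=N_{i-1}+k$ with $1\le k\le K_i$, the sum $\sum_{\ell\in A}w_\ell$ is thus smallest when $A$ consists of all earlier groups and $k$ members of group $i$. Consequently
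$$\sum_{\ell\in A}w_\ell\ge\sum_{m<i}K_mb_m+ku_i .$$
By (10) and (9), $\Delta(\sum_{\ell\in A}w_\ell)\le f_i(k)\le D_{|A|}+\eta$. Lemma 4 completes the proof. ∎

## V. Particular Sources and Distortion Measures

Since a profile is non-increasing, (1) gives $\Delta(kw)\ge(1-kw(r))D_X(r)$. Every profile that is feasible in (3) therefore satisfies
$$w(r)\ge\frac1k\Big(1-\frac{D_k}{D_X(r)}\Big)\qquad\text{whenever }D_X(r)>0. \tag{11}$$

### A. Gaussian source and MSE

For a memoryless unit-variance Gaussian source, $D_X(r)=e^{-2r}$, and Theorem 2 yields a closed form.

**Corollary 1 (Gaussian source).** *Let $D_1\le1$, $\lambda_k=\frac12\ln(1/D_k)$, $\mu_k=(\lambda_k-1)^+$ and $\mu_0=0$. Define*
$$M=\max_k\frac{\lambda_k}k,\qquad P=\sum_{k=1}^K\frac{\mu_k-\mu_{k-1}}k .$$
*Then $(M+P)/41\le R^*\le31(M+P)$.*

*Proof.* By (P1), $R^*\ge M$. For $r<\mu_k$, (11) gives $w(r)\ge(1-e^{-2})/k$. Thus $\Phi\ge(1-e^{-2})P$, and $R^*\ge P/40$ by Theorem 2. This proves the lower bound.

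For the upper bound, let $a=2M/(1-e^{-4})$ and
$$w(r)=a\,\mathbf 1\{r<2\}+\max\{1/k:\ \lambda_k\ge2,\ r<\lambda_k\},$$
where an empty maximum is zero. If $\lambda_k\ge2$, then $kw\ge1$ on $(0,\lambda_k)$, so $\Delta(kw)\le D_k$. If $\lambda_k<2$, then
$$1-\Delta(kw)\ge\min(1,ka)(1-e^{-4})\ge\min(1-e^{-4},2\lambda_k)\ge1-D_k .$$
So $w$ is feasible. Its second term integrates to at most $M$ on $(0,2)$ and to at most $P$ on $[2,\infty)$. Hence $\Phi\le5.1M+P$, and Theorem 1 applies. ∎

For example, if $D_k=1/(1+k/K)$, then $P=0$ and $R^*\le16/K$. Successive refinement with unequal erasure protection uses the rate $\sum_k(\lambda_k-\lambda_{k-1})/k\ge(\ln K)/(4K)$. That scheme is therefore not optimal within any constant factor.

### B. General sources under ideal distortion constraints

Ideally, any $k$ packets of rate $R_0$ would give the distortion $D_X(kR_0)$. The next corollary shows how much larger the packets must be when the DRF keeps decaying.

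**Corollary 2 (Logarithmic overhead).** *Let $D_k=D_X(kR_0)>0$ for all $k$. Suppose that $D_X(2r)\le\beta D_X(r)$ for $R_0\le r\le KR_0/2$, where $\beta<1$. Then*
$$\frac{1-\beta}{68}\ln\frac K2\le\frac{R^*}{R_0}\le6(1+\ln K).$$

*Proof.* For $1\le j\le K/2$ and $r<jR_0$, (11) with $k=2j$ gives $w(r)\ge(1-\beta)/(2j)$. Hence $\Phi\ge\frac12(1-\beta)R_0\ln(K/2)$. Conversely, the profile equal to $1/k$ on $((k-1)R_0,kR_0]$ for $k\in[K]$, and zero thereafter, is feasible. So $\Phi\le R_0(1+\ln K)$, and Theorem 2 gives both bounds. ∎

### C. Other distortion measures

Lemma 2 relies on the geometry of squared error, and some such assumption is necessary. Let the source be memoryless and uniform on $\{0,1\}^K$. A reproduction specifies $m$ of the $K$ bits and erases the others. Its distortion is $2^{-m}$ if the specified bits are correct, and infinite otherwise. Sending one bit in each description achieves $D_k=2^{-k}$, so $R^*\le\ln2$.

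Define $\Phi$ as before, with the floor $D_X(\infty)$ added to (1). Then (11) remains valid. A reproduction of finite distortion carries at least $\mathbb E[m]\ln2$ nats, so $D_X(r)\ge e^{-r}$ by Jensen's inequality. Now (11) gives $w(r)\ge1/(2k)$ for $r\le(k-1)\ln2$, and
$$\Phi\ge\frac{\ln2}2\sum_{k=2}^K\frac1k .$$
Thus $\Phi/R^*$ is unbounded for this distortion measure.

## VI. Conclusions

Under MSE and symmetric distortion constraints, the DRF of a source determines its MD rate region up to a universal constant factor. Point-to-point quantizers with repetition and parity checks are optimal to the same accuracy, for any number of descriptions and at any rate.

We have not optimized the constants, and at high rates the additive bounds of [9] remain sharper. We do not determine the exact region. The construction of Section II also applies when the constraint depends on which descriptions arrive, but our converse does not cover that case.

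## Appendix

*Proof of Lemma 3 (Layers extracted from a code).* For $\sigma\ge0$, let
$$L(\sigma)=\min_{0\le k\le K}\big(E(k)+\sigma k\big),$$
and let $k(\sigma)$ be the smallest minimizer. The function $L$ is non-decreasing. The function $k(\sigma)$ is non-increasing and right-continuous, and it is zero for large $\sigma$.

*Choice of the layers.* Put $\sigma_0=0$ and $k_0=k(0)$. As long as $k_j\ge1$, define
$$\sigma_{j+1}=\min\{\sigma\ge5\sigma_j:\ k(\sigma)\le k_j/10\},\qquad k_{j+1}=k(\sigma_{j+1}).$$
Let $J$ be the first index with $k_J=0$. For $j<J$, set $\tau_j=k_j/10$ and
$$r_0=\bar H(k_0),\qquad r_j=\bar H(2k_j)-2k_j\,h(k_{j-1}+2k_j)\quad(j\ge1).$$
These are well defined because $10k_j\le K$ for $j\ge1$, and they are non-negative by (4). We claim that
$$D_X(\rho+r_j)\le E(k_j)+\tfrac12\sigma_jk_j=L(\sigma_j)-\tfrac12\sigma_jk_j,\qquad j<J. \tag{12}$$

For $j=0$ this is (5). If $j\ge1$ and $k_{j-1}+2k_j>K$, then $r_j=\bar H(2k_j)$, and (12) follows from (5) and $E(2k_j)\le E(k_j)$. Otherwise, apply Lemma 2 with $k=k_j$ and $t=k_{j-1}$. Since $t$ is a minimizer at $\sigma_{j-1}$,
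$$\tfrac65\big(E(t)-E(t+2k_j)\big)\le\tfrac{12}5\sigma_{j-1}k_j\le\tfrac{12}{25}\sigma_jk_j ,$$
which gives (12).

*Proof of part 1.* Let $\delta_s=h(s)-h(s+1)$ for $s\in[K]$. By (4), $\delta_s\ge0$ and $\sum_s\delta_s\le R$. Moreover,
$$h(x)=\sum_{s\ge x}\delta_s,\qquad\bar H(x)=\sum_s\delta_s\min(s,x).$$
It follows that $r_j/\tau_j\le20\sum_s\delta_sc_j(s)$, where
$$c_0(s)=\min\Big(1,\frac s{2k_0}\Big),\qquad c_j(s)=\min\Big(1,\frac s{2k_j}\Big)-\mathbf 1\{s\ge k_{j-1}+2k_j\}\quad(j\ge1).$$
Fix $s$. Let $i$ be the largest $j\in\{1,\dots,J-1\}$ with $s<k_{j-1}+2k_j$, or $i=0$ if there is none. Then $c_j(s)=0$ for $j>i$, and $c_i(s)\le1$. If $i\ge1$, then $s<\frac65k_{i-1}$, so for $j<i$,
$$c_j(s)\le\frac s{2k_j}\le\frac35\,10^{-(i-1-j)} .$$
Hence $\sum_jc_j(s)\le1+\frac35\cdot\frac{10}9=\frac53$, and $\sum_{j<J}r_j/\tau_j\le\frac{100}3R$.

*Proof of part 2.* We first show that
$$\min_{0\le j\le J}\big(D_X(\rho+r_j)+\sigma\tau_j\big)\le L(\sigma)\qquad\text{for all }\sigma\ge0. \tag{13}$$
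If $\sigma\ge\sigma_J$, then $L(\sigma)=E(0)\ge D_X(\rho)$ by (5), so the index $J$ suffices. Otherwise $\sigma_j\le\sigma<\sigma_{j+1}$ for some $j<J$, and (12) gives
$$D_X(\rho+r_j)+\sigma\tau_j\le L(\sigma_j)+(\sigma-5\sigma_j)\frac{k_j}{10}. \tag{14}$$
If $\sigma\le5\sigma_j$, the right side is at most $L(\sigma_j)\le L(\sigma)$. If $\sigma>5\sigma_j$, the definition of $\sigma_{j+1}$ implies $k(\sigma)>k_j/10$. Then
$$L(\sigma)=E(k(\sigma))+\sigma_jk(\sigma)+(\sigma-\sigma_j)k(\sigma)\ge L(\sigma_j)+(\sigma-\sigma_j)\frac{k_j}{10},$$
which is at least the right side of (14). This proves (13).

Now let $f$ be as in the lemma and let $k\in[K]$. Since $f$ is convex and non-increasing, it has a subgradient $-\sigma\le0$ at $k$. By (13),
$$f(k)+\sigma k\le\min_{0\le j\le J}\big(f(\tau_j)+\sigma\tau_j\big)\le L(\sigma)\le E(k)+\sigma k .$$
Thus $f(k)\le E(k)$. ∎

## References

[1] A. El Gamal and T. M. Cover, "Achievable rates for multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

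[2] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, 1980.

[3] H. Wang and P. Viswanath, "Vector Gaussian multiple description with two levels of receivers," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] R. Venkataramani, G. Kramer, and V. K. Goyal, "Multiple description coding with many channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[5] R. Puri, S. S. Pradhan, and K. Ramchandran, "n-channel symmetric multiple descriptions, Part II: An achievable rate-distortion region," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[6] L. Song, S. Shao, and J. Chen, "A lower bound on the sum rate of multiple description coding with symmetric distortion constraints," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[7] H. Feng and M. Effros, "On the rate loss of multiple description source codes," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[8] L. A. Lastras-Montaño and V. Castelli, "Near sufficiency of random coding for two descriptions," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

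[9] C. Tian, S. Mohajer, and S. N. Diggavi, "Approximating the Gaussian multiple description rate region under symmetric distortion constraints," *IEEE Trans. Inf. Theory*, vol. 55, 2009; arXiv:0810.3631.

[10] A. Albanese, J. Blömer, J. Edmonds, M. Luby, and M. Sudan, "Priority encoding transmission," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[11] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Inf. Control*, vol. 36, 1978.

[12] R. W. Yeung and Z. Zhang, "On symmetrical multilevel diversity coding," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[13] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[14] A. Krogh and J. Vedelsby, "Neural network ensembles, cross validation, and active learning," in *Advances in Neural Information Processing Systems 7*, 1994.

[15] E. Eaton, S. Goel, M. Hussing, M. Kearns, A. Roth, S. B. Sengupta, and J. Sorrell, "Model agreement via anchoring," arXiv:2602.23360, 2026.

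[16] J. Østergaard, U. Erez, and R. Zamir, "Incremental refinements and multiple descriptions with feedback," arXiv:2011.02747, 2020.

[17] E. Ahmed and A. B. Wagner, "Erasure multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 58, 2012; arXiv:1002.2971.

[18] M. Chrobak, C. Kenyon, J. Noga, and N. E. Young, "Incremental medians via online bidding," *Algorithmica*, vol. 50, 2008.

[19] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[20] R. M. Gray, *Entropy and Information Theory*, 2nd ed. Springer, 2011.
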